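\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sc}{\mathcal{S}}

\begin{document}

\title{Trilinear forms on line bundles on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=GL(n,F)$, where $F$ is any local field, and suppose that $G$ has finitely many orbits on $G/P_1\times\cdots\times G/P_k$. We prove that irreducible representations induced from characters of the $P_i$, and more generally the Langlands constituents of such induced representations, carry at most one invariant multilinear form up to a scalar. For three Grassmannians we also decide when the form exists. Both results come from a determination, for all characters, of the semi-invariant tempered distributions on quiver representation spaces with finitely many orbits.
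\end{abstract}

\keywords{Degenerate principal series, trilinear form, multiplicity one, derivatives of representations, quiver, castling transform}
\maketitle

\section{Introduction}

Let $F$ be a local field of any characteristic, with normalized absolute value $\nu$, and let $G_n=GL(n,F)$. For a character $\chi$ of $F^\times$ we define $e(\chi)\in\mathbb R$ by $|\chi|=\nu^{e(\chi)}$, and we denote the character $\chi\circ\det$ of $G_m$ by $\chi[m]$, or simply by $\chi$. If $P\subset G_n$ is the standard parabolic subgroup with blocks $n_1,\dots,n_s$, normalized induction gives a representation
\begin{equation}\label{=mon}
\chi_1[n_1]\times\cdots\times\chi_s[n_s]
\end{equation}
on the smooth sections of a line bundle on $G_n/P$. It has an irreducible subquotient whose Langlands parameter is the sum of the parameters of the $\chi_j[n_j]$. We call this subquotient a \emph{Langlands constituent on $G_n/P$}. Examples are all irreducible representations of the form (\ref{=mon}), and all irreducible finite dimensional submodules of (\ref{=mon}). Every irreducible representation of $GL(n,\C)$ is a Langlands constituent on the full flag variety.

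Our subject is the space of invariant multilinear forms on such representations $\pi_1,\dots,\pi_k$, in the situation where $G_n$ has finitely many orbits on the product of the flag varieties. These products were classified by Magyar, Weyman and Zelevinsky \cite{MWZ}. For characters in general position Bruhat theory shows that the form is unique. For the other characters several orbits may support invariant distributions. Kobayashi \cite[\S4.2]{Ko} proved, for archimedean $F$, that the dimension is nevertheless bounded independently of the characters. To our knowledge the value of the bound has remained open for $n>2$, already for three Grassmannians.

\begin{theorem}\label{thm:main}
Suppose that $G_n$ has finitely many orbits on $G_n/P_1\times\cdots\times G_n/P_k$, and let $\pi_i$ be a Langlands constituent on $G_n/P_i$. Then
\[
\dim\Hom_{G_n}(\pi_1\otimes\cdots\otimes\pi_k,\C)\le1 .
\]
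\end{theorem}

\begin{corollary}\label{cor:C}
Let $F=\C$. The following are equivalent.
\begin{enumerate}[(i)]
\item The variety $G_n/P_1\times G_n/P_2$ is spherical.
\item $\dim\Hom_{G_n}(\pi_1\otimes\pi_2,\sigma)\le1$ for all Langlands constituents $\pi_i$ on $G_n/P_i$ and all irreducible representations $\sigma$.
\end{enumerate}
\end{corollary}

We deduce these results from a theorem on quivers, which also settles the question of existence.

\begin{notation}\label{not:D}
Let $\Gamma$ be a quiver without loops and $\alpha$ a dimension vector. The group $G_\alpha=\prod_vG_{\alpha_v}$ acts on the space $X_\alpha$ of representations of $\Gamma$ of dimension $\alpha$. Let $\Omega_\alpha$ be its action on the Schwartz space $\Sc(X_\alpha)$, normalized to preserve the $L^2$-norm. For a family $\lambda=(\lambda_v)$ of characters of $F^\times$, viewed as a character of $G_\alpha$, we put
\[
D(\alpha,\lambda)=\Hom_{G_\alpha}(\Omega_\alpha\otimes\lambda,\C).
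\]
\end{notation}

\begin{definition}\label{def:special}
A triple $(p,N,\chi)$ is \emph{special} if $\chi=\nu^{r-N/2}$ for an integer $r$ with $N-p<r<p$ and $0\le r\le N$.
\end{definition}

In the next three propositions $v$ is a vertex, $p=\alpha_v$, and $N=\sum\alpha_w$, the sum being over the edges joining $v$ to other vertices $w$. We assume that $2p>N$. The pair $(\alpha',\lambda')$ agrees with $(\alpha,\lambda)$ except as indicated, and the change in $\lambda_w$ is made once for each such edge.

\begin{proposition}\label{rule1}
If $(p,N,\lambda_v)$ is special then $D(\alpha,\lambda)\cong D(\alpha',\lambda')$, where
\[
\alpha'_v=r,\qquad\lambda'_v=\nu^{p-N/2},\qquad\lambda'_w=\lambda_w\nu^{(r-p)/2}.
\]
\end{proposition}

\begin{proposition}\label{rule2}
If $(p,N,\lambda_v)$ is not special and $p\le N$ then $D(\alpha,\lambda)\cong D(\alpha',\lambda')$, where
\[
\alpha'_v=N-p,\qquad\lambda'_v=\lambda_v^{-1},\qquad\lambda'_w=\lambda_w\lambda_v .
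\]
\end{proposition}

\begin{proposition}\label{rule3}
If $(p,N,\lambda_v)$ is not special and $p>N$ then $D(\alpha,\lambda)=0$.
\end{proposition}

Let $q(\beta)=\dim G_\beta-\dim X_\beta$ be the Tits form. We say that $\alpha$ is of \emph{finite type} if $q(\beta)>0$ whenever $0\ne\beta\le\alpha$. This is so if $G_\alpha$ has finitely many orbits on $X_\alpha$, and in particular for every $\alpha$ when $\Gamma$ is a Dynkin quiver.

\begin{theorem}\label{thm:quiver}
If $\alpha$ is of finite type then $\dim D(\alpha,\lambda)\le1$ for all $\lambda$, with equality iff repeated application of Propositions \ref{rule1} and \ref{rule2} reduces $\alpha$ to $0$.
\end{theorem}

For Grassmannians the passage to quivers loses nothing, and the representations may be reducible.

\begin{theorem}\label{thm:Gr}
For $i=1,2,3$ let $\pi_i=\chi_i[n_i]\times\chi_i'[n-n_i]$ with $e(\chi_i)\ge e(\chi_i')$. Let $\mu_i$ and $\mu'_i$ be the characters on the smaller and the larger block of $\pi_i$, in either order if $n=2n_i$. On the quiver $D_4$ with central vertex $0$ put
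\[
\alpha_0=n,\quad\alpha_i=\min(n_i,n-n_i),\quad\lambda_0=\mu_1'\mu_2'\mu_3',\quad\lambda_i=\mu_i/\mu_i' .
\]
Then $\Hom_{G_n}(\pi_1\otimes\pi_2\otimes\pi_3,\C)\cong D(\alpha,\lambda)$.
\end{theorem}

If $\pi_i$ is irreducible its factors may be interchanged, so the inequality is then no restriction.

For $n=2$ the uniqueness of trilinear forms is due to Oksak, Prasad and Loke \cite{Ok,Pr,Lo}. For finite dimensional $\pi_i$ it is classical, and in that case Corollary \ref{cor:C} goes back to Littelmann and Stembridge \cite{Li,St}. When one of three flag varieties is a projective space, uniqueness is governed by the multiplicity one theorems for Rankin--Selberg models, see \cite{SZ}. The closest recent result is the uniqueness of twisted linear periods \cite{LLX,LX}. It concerns the open orbit on a product of two Grassmannians, whereas the smaller orbits must be taken into account here. For the quiver $A_2$, the uniqueness in Theorem \ref{thm:quiver} belongs to the theory of Tate and Godement--Jacquet \cite{GJ}, see also \cite{HS,Mi}. Over $\mathbb R$ and over non-archimedean fields Theorem \ref{thm:main} gives the bound in Corollary \ref{cor:C} only for those $\sigma$ whose parameter is a sum of characters. We do not treat the other $\sigma$.

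The key step is Proposition \ref{prop:key}, which identifies the big theta lift of a character for the pair $(G_p,G_N)$. We prove it by the method that Gourevitch and Sahi \cite{GS} used to classify intertwining operators on Grassmannians: the Bernstein--Zelevinsky derivative lowers $N$ by two and loses only finite dimensional representations, which can be examined directly. For non-archimedean $F$ of characteristic zero these theta lifts were computed earlier, by homological methods, by Chen, Li, Long, Tang and Zou \cite{CLLTZ}. The change of $\alpha$ in Proposition \ref{rule2} is the castling transform of Sato and Kimura \cite{SK}, or the reflection of Bernstein, Gelfand and Ponomarev \cite{BGP}. The idea of running such reflections on a star-shaped quiver is taken from Katz's algorithm for rigid local systems, in the form given by Crawley-Boevey \cite{Ka,CB}.

Facts on distributions, finite dimensional representations and quivers are collected in \S\ref{sec:prel}. Derivatives of theta lifts are computed in \S\ref{sec:der}. In \S\ref{sec:const} we construct maps from the Weil representation to line bundles, and in \S\ref{sec:Pf} we prove the results stated above.

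\section{Preliminaries}\label{sec:prel}

Representations are smooth. For archimedean $F$ they are Fr\'echet spaces of moderate growth, linear maps are continuous, and tensor products are completed. By the Casselman--Wallach theorem, a morphism between representations of finite length has closed image. For non-archimedean $F$ topological terms refer to the discrete topology. We fix a nontrivial unitary character $\psi$ of $F$, and write $M_{a\times b}$ for the space of $a\times b$ matrices.

\subsection{Distributions on matrix spaces}

We use two standard facts, see \cite{BZ76,AG}.

\begin{enumerate}
\item[(D1)] Let $\mu:U\to F^d$ be an analytic map that is submersive along $Y=\mu^{-1}(c)$. If a distribution $T$ satisfies $\psi(b\cdot\mu)T=\psi(b\cdot c)T$ for all $b\in F^d$, then $T(\varphi)=T_Y(\varphi|_Y)$ for a unique distribution $T_Y$ on $Y$. (For archimedean $F$, differentiate in $b$ and apply Hadamard's lemma.)
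\item[(D2)] (Frobenius descent.) Let $X\to G/H$ be a $G$-map with fiber $X_0$. Semi-invariant distributions on $X$ correspond bijectively to $H$-semi-invariant distributions on $X_0$, the character being corrected by the action of $H$ on densities on $G/H$. In particular, if $X\to B$ is a bundle with $G$-homogeneous fibers carrying semi-invariant densities, then every distribution with the same character factors through integration along the fibers.
\end{enumerate}

The Weil representation $\omega=\omega_{p,N}$ of $G_p\times G_N$ acts on $\Sc(M_{N\times p})$ by
\[
\omega(g,h)\varphi(x)=\nu(g)^{N/2}\nu(h)^{-p/2}\varphi(h^{-1}xg).
\]
This is $\Omega_\alpha$ for a single arrow. The Fourier transform carries it to the action $\nu(g)^{-N/2}\nu(h)^{p/2}\varphi(g^{-1}yh)$ on $\Sc(M_{p\times N})$. Hence $\Omega_\alpha$ does not depend on the orientation of $\Gamma$.

A linear map $T$ on $\omega$ is called \emph{$\chi$-invariant} if $T(\chi(g)\omega(g)\varphi)=T(\varphi)$ for all $g\in G_p$. Let $\Theta_{p,N}(\chi)$ be the quotient of $\omega$ by the common kernel of the $\chi$-invariant functionals. It is a representation of $G_N$ whose dual is the space of these functionals.

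\begin{lemma}\label{lem:rank}
Let $T\ne0$ be a $\chi$-invariant distribution on $M_{N\times p}$, and let $r$ be the largest rank of a matrix in its support. Suppose that $r<p$.
\begin{enumerate}[(a)]
\item We have $e(\chi)\le r-N/2$.
\item If $p>N$ then $\chi=\nu^{r-N/2}$, and on the open set of matrices of rank $\ge r$ the value $T(\varphi)$ depends only on the restriction of $\varphi$ to the matrices of rank $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrices of rank $\geq r$ are covered by the open sets on which $r$ given rows are independent. Consider one that meets the support; we may assume that the rows are the first $r$. The group $G_p$ is transitive on the $r\times p$ matrices of rank $r$, and the stabilizer of $(1_r,0)$ contains $G_{p-r}$. Write the other $N-r$ rows as $(w,z)$ with $z\in M_{(N-r)\times(p-r)}$. By (D2) we get a distribution $T_0\neq0$, supported on $z=0$, such that
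\[
\chi(g)\nu(g)^{N/2-r}\,T_0\bigl(\varphi(w,zg)\bigr)=T_0(\varphi),\qquad g\in G_{p-r}.
\]
Pairing with a test function in $w$ gives a distribution $f(\partial_z)\delta_0$, where $f$ is a polynomial in the real coordinates, and is constant if $F$ is non-archimedean. Choose the test function so that $f\ne0$. For archimedean $F$ a scalar $t>0$ multiplies the part of degree $j$ by $t^j$, with $j\ge0$. Taking $g$ scalar therefore gives (a) in all cases.

The polynomial $f$ is invariant under $SL_{p-r}(F)$. If $p>N$ this group has a dense orbit on $M_{(N-r)\times(p-r)}$, so $f$ is constant for every test function. This gives (b).
\end{proof}

\subsection{Finite dimensional representations}

\begin{lemma}\label{lem:fin}
Let $\Pi=\mu_1[1]\times\cdots\times\mu_N[1]$.
\begin{enumerate}[(a)]
\item If the numbers $e(\mu_i)$ lie in an interval of length $<N-1$, then $\Pi$ has no finite dimensional composition factor.
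\item If $\mu_i=\chi\nu^{(N+1)/2-i}$, then $\chi[N]$ is the only finite dimensional composition factor, and it occurs once.
\end{enumerate}
\end{lemma}

\begin{proof}
Reordering does not change the composition factors, so assume that the $e(\mu_i)$ decrease. By \cite[IV.4.13, XI.2.13]{BW} the Langlands exponent of a composition factor is at most $(e(\mu_i))$ in the dominance order. Equality holds only for the Langlands quotient, which occurs once. The Langlands exponent of an irreducible finite dimensional representation is the sum of $\rho$ and a dominant vector, so its consecutive entries differ by at least $1$. This is impossible in (a), and forces equality in (b).
\end{proof}

\subsection{Star-shaped quivers}

Let $P_1,\dots,P_k\subset G_n$ be parabolic subgroups, and let $n_{i1}\ge\dots\ge n_{is_i}$ be the block sizes of $P_i$ in decreasing order. Consider the star with center $0$ whose $i$-th leg has the vertices $(i,j)$, $1\le j<s_i$, and put
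\begin{equation}\label{=star}
\alpha_0=n,\qquad\alpha_{ij}=n-n_{i1}-\dots-n_{ij}.
\end{equation}

\begin{lemma}\label{lem:star}
If $G_n$ has finitely many orbits on $\prod G_n/P_i$, then $\alpha$ is of finite type.
\end{lemma}

\begin{proof}
As in \cite{MWZ}, decrease the block sizes, allowing zeros, so that for each $i$ they add up to the same $m\ge1$. Adding a fixed complementary tuple of flags and using the Krull--Schmidt theorem, we see that $G_m$ has finitely many orbits on the resulting product of flag varieties. This product therefore has dimension $<m^2$. Hence none of the patterns
\[
(1^2;1^2;1^2;1^2),\qquad(1^3;1^3;1^3),\qquad(2^2;1^4;1^4),\qquad(3^2;2^3;1^6)
\]
can be obtained in this way, since their dimensions are $4,9,16,36$. By the first pattern the star has at most three nonempty legs.

Suppose that $0\ne\beta\le\alpha$ is minimal with $q(\beta)\le0$. Its support is connected, and $|\beta|:=\sum\beta_v\ge3$. Let $(\cdot,\cdot)$ be the symmetric form with $(\beta,\beta)=2q(\beta)$, and let $\epsilon_v$ be the coordinate vectors. For $v$ in the support, $q(\beta-\epsilon_v)\ge1$ gives $(\beta,\epsilon_v)\le q(\beta)$. Summing with weights $\beta_v$ we get $2q(\beta)\le|\beta|q(\beta)$. Thus $q(\beta)=0$ and all these $(\beta,\epsilon_v)$ vanish. So the support is an extended Dynkin diagram, and $\beta$ is a multiple of its null root.

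There are three cases. For $\tilde E_6$ all three $P_i$ have at least three blocks, which gives the second pattern. For $\tilde E_7$, up to renumbering, $\alpha_{11}\ge2$ and $s_2,s_3\ge4$. By the previous case $s_1=2$, so $n_{12}\ge2$ and we get the third pattern. For $\tilde E_8$ we have $\alpha_{11}\ge3$, $\alpha_{22}\ge2$ and $s_3\ge6$. The previous cases force $s_1=2$ and $s_2=3$. Then $n_{12}\ge3$ and $n_{23}\ge2$, which gives the fourth pattern.
\end{proof}

\section{Derivatives}\label{sec:der}

Let $N\ge2$, and let $V\cong F^{N-1}$ be the group of matrices $1+\sum_{i<N}u_iE_{iN}$. For a representation $\pi$ of $G_N$ let $\Phi(\pi)$ be the largest Hausdorff quotient on which $V$ acts by $\psi(u_{N-1})$. We regard it as a representation of $G_{N-2}$. Normalizations will not matter, and we write $\sim$ for isomorphism up to a twist by a power of $\nu$.

\begin{proposition}[{\cite{BZ77,AGS1,AGS2,GS15}}]\label{prop:der}
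On representations of $G_N$ of finite length:
\begin{enumerate}
\item $\Phi$ is exact;
\item $\Phi(\pi)=0$ iff $\pi$ is finite dimensional;
\item $\Phi(\chi[a]\times\chi'[b])\sim\chi[a-1]\times\chi'[b-1]$ for $a,b\ge1$.
\end{enumerate}
\end{proposition}

For archimedean $F$, parts (1) and (3) are Theorems A and B of \cite{AGS2}. Part (2) follows from the non-vanishing of the depth derivative, proved in \cite{GS15}; see the remarks after \cite[Theorem A]{AGS1}.

\begin{lemma}\label{lem:irr}
If $l\ge0$ and $|e(\chi)|\le(p-l)/2-1$, then $\chi[p]\times1[l]$ is irreducible.
\end{lemma}

\begin{proof}
The case $l=0$ is trivial. For $l\ge1$ the representation is a subquotient of a principal series whose exponents lie in an interval of length $p-1<p+l-1$. By Lemma \ref{lem:fin} every composition factor is infinite dimensional, and so has nonzero derivative. The derivative of the whole representation is a twist of $\chi[p-1]\times1[l-1]$, which is irreducible by induction. By exactness there is only one composition factor.
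\end{proof}

\begin{lemma}\label{lem:derTheta}
Let $p\ge1$ and $N\ge2$. There is a map
\[
E:\Theta_{p-1,N-2}(\chi)\to\Phi(\Theta_{p,N}(\chi))
\]
with dense image, which is $G_{N-2}$-equivariant up to a power of $\nu$.
\end{lemma}

\begin{proof}
A functional on the right hand side is a $\chi$-invariant functional $T$ on $\omega_{p,N}$ that transforms under $V$ by $\psi(u_{N-1})$. Apply the Fourier transform in the first $N-1$ rows. The variables are now columns $y_1,\dots,y_{N-1}\in F^p$ and the last row $x$. An element $u\in V$ acts by multiplication by $\psi(\sum u_i\,xy_i)$, and $g\in G_p$ acts by
\[
\varphi(y,x)\mapsto\nu(g)^{-(N-2)/2}\varphi(g^{-1}y,xg).
\]
By (D1), $T$ comes from a distribution on the manifold
\[
Y=\{xy_1=\dots=xy_{N-2}=0,\ xy_{N-1}=1\}.
\]
The pairs $(x,y_{N-1})$ with $xy_{N-1}=1$ form the space $G_p/G_{p-1}$, which has an invariant measure. The fiber of $Y$ over the base point is $M_{(p-1)\times(N-2)}$. By (D2), $T$ corresponds to a distribution $T'$ on this fiber, and the displayed formula shows that $T'$ is $\chi$-invariant for the Fourier transform of $\omega_{p-1,N-2}$. The map $T\mapsto T'$ is injective and $G_{N-2}$-equivariant up to a power of $\nu$.

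Use a local section of $G_p\to G_p/G_{p-1}$ and the functions $xy_i$ to introduce coordinates transversal to the fiber. Let $E_0$ multiply a Schwartz function on the fiber by a fixed, suitably normalized bump function of these coordinates. Then $E_0$ is a continuous map of Schwartz spaces and $T'=T\circ E_0$. Thus $T'$ is tempered, and $E_0$ induces a map $E$ whose transpose is $T\mapsto T'$. The asserted properties of $E$ follow from those of its transpose.
\end{proof}

\section{Construction of intertwining operators}\label{sec:const}

\begin{proposition}\label{prop:Z}
Let $p\le N$ and $l=N-p$. Write $p=a+b$ with $a,b\ge0$, and suppose that
\begin{equation}\label{=cut}
e(\chi)>a-1-N/2\ \text{ if }a>0,\qquad -e(\chi)>b-1-N/2\ \text{ if }b>0 .
\end{equation}
Then $\Theta_{p,N}(\chi)$ is a quotient of
\[
J=(\chi\nu^{b/2})[a]\times1[l]\times(\chi\nu^{-a/2})[b],
\]
and is isomorphic to $J$ if $ab=0$. For every $\chi$ there is a pair $(a,b)$ satisfying (\ref{=cut}).
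\end{proposition}

\begin{proof}
For the last statement take $a=\lceil e(\chi)+N/2\rceil$ if this lies between $0$ and $p$, and the nearer of $0$ and $p$ otherwise.

Apply the Fourier transform in the last $b$ columns, so that the variables are $x\in M_{N\times a}$ and $y\in M_{b\times N}$. Let $P\subset G_p$ be the parabolic subgroup with blocks $a,b$. Its Levi subgroup and the group $G_N$ act by
\[
\omega(g_1,g_2,h)\varphi(x,y)=\nu(g_1)^{N/2}\nu(g_2)^{-N/2}\nu(h)^{(b-a)/2}\varphi(h^{-1}xg_1,g_2^{-1}yh).
\]
An element $u\in M_{a\times b}$ of its unipotent radical acts by multiplication by $\psi(-\tr(yxu))$.

Let $x_0$ be the inclusion of the first $a$ coordinates, and $y_0$ the projection onto the last $b$. Define
\begin{equation}\label{=Z}
Z(\varphi)(h)=\int_{G_a\times G_b}\chi(g_1)\chi(g_2)\,\omega(g_1,g_2,h)\varphi(x_0,y_0)\,dg_1\,dg_2 .
\end{equation}
For a Schwartz function $f$ on $M_{a\times a}$ and Haar measure $dg$ on $G_a$, the integral $\int f(g)\nu(g)^c\,dg$ converges when $c>a-1$. So (\ref{=Z}) converges by (\ref{=cut}), and is continuous in $\varphi$. Multiply $h$ on the left by a block upper triangular matrix with diagonal blocks $h_1,h_0,h_2$ of sizes $a,l,b$. A change of variables shows that $Z(\varphi)(h)$ is multiplied by
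\[
\chi(h_1)\nu(h_1)^{(N+b-a)/2}\cdot\nu(h_0)^{(b-a)/2}\cdot\chi(h_2)\nu(h_2)^{(b-a-N)/2}.
\]
This is the transformation law of $J$. Hence $Z:\omega\to J$ is a $G_N$-map. It is $\chi$-invariant under $P$, because $y_0x_0=0$.

Let $U$ be the open set where $x$ is injective and $y$ is surjective. The map $(x,y)\mapsto yx$ is submersive on $U$. Its zero fiber $Y$ is a principal $G_a\times G_b$-bundle over the variety of flags $\operatorname{im}x\subset\ker y$. On $C_c^\infty(U)$ the map $Z$ is restriction to $Y$ followed by integration along the fibers, so $Z$ is surjective.

Now let $T$ be a $\chi$-invariant functional. By (D1) and (D2) there is a functional $\ell$ on $J$ such that $T_1=T-\ell\circ Z$ vanishes on $C_c^\infty(U)$. Fix a test function $\varphi_2$ supported on surjective $y$. The functional $\varphi_1\mapsto T_1(\varphi_1\otimes\varphi_2)$ is $\chi$-invariant for $G_a$ and vanishes on the injective $x$. It is zero by Lemma \ref{lem:rank}(a) and (\ref{=cut}). Next fix an arbitrary $\varphi_1$, and apply the same lemma to the transpose of $y$ and the character $\chi^{-1}$. We get $T_1=0$.

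Thus every $\chi$-invariant functional factors through $Z$, and $\Theta_{p,N}(\chi)$ is a quotient of $J$. If $ab=0$ then $P=G_p$, so every functional on $J$ arises in this way.
\end{proof}

\begin{lemma}\label{lem:lead}
For $p\le N$ and any $\chi$ there is a nonzero map $\Theta_{p,N}(\chi)\to\chi[p]\times1[N-p]$.
\end{lemma}

\begin{proof}
The tempered distributions $f\mapsto\int_{G_p}f(g)\chi(g)\nu(g)^{N/2+z}dg$ on $M_{p\times p}$ depend meromorphically on $z\in\C$ \cite{GJ}. Their leading Laurent coefficient at $z=0$ is nonzero. Under left and right translations it transforms in the same way as the formal integral with $z=0$. Use it in place of the integral in (\ref{=Z}), with $(a,b)=(p,0)$.
\end{proof}

The next map is a Radon transform.

\begin{proposition}\label{prop:R}
If $(p,N,\chi)$ is special, there is a surjection
\[
R:\Theta_{p,N}(\chi)\to\nu^{(r-p)/2}\otimes\Theta_{r,N}(\nu^{p-N/2})\cong\nu^{(r-p)/2}\otimes\bigl(\nu^{p-N/2}[r]\times1[N-r]\bigr).
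\]
If $p>N$, then $R$ is an isomorphism, and $\Theta_{p,N}(\chi)=0$ for all non-special $(p,N,\chi)$.
\end{proposition}

\begin{proof}
The isomorphism in the display is Proposition \ref{prop:Z} with $(a,b)=(r,0)$, which applies because $p>r-1$. Let $A$ restrict a function to the matrices whose first $p-r$ columns vanish, and then project to $\Theta_{r,N}(\nu^{p-N/2})$. We have $\chi(g)\omega(g)\varphi(x)=\nu(g)^r\varphi(xg)$. So for $g$ in the parabolic subgroup with diagonal blocks $g_1\in G_{p-r}$ and $g_2\in G_r$,
\[
A(\chi(g)\omega(g)\varphi)=\nu(g_1)^r\nu(g_2)^{r-p}A(\varphi).
\]
The factor is the modular function of this parabolic subgroup. Hence
\[
R(\varphi)=\int_KA(\chi(\kappa)\omega(\kappa)\varphi)\,d\kappa
\]
is $\chi$-invariant, where $K$ is the standard maximal compact subgroup of $G_p$. The twist $\nu^{(r-p)/2}$ comes from the normalizations of $\omega_{p,N}$ and $\omega_{r,N}$.

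Let $U$ be the open set of matrices of rank $\ge r$. The matrices of rank $r$ form a closed submanifold of $U$. It is fibered over the Grassmannian by taking images, and $G_p$ is transitive on the fibers. On $C^\infty_c(U)$ the map $R$ is integration along these fibers against positive smooth densities. So $R$ is surjective.

Let $p>N$ and let $T\neq0$ be $\chi$-invariant. By Lemma \ref{lem:rank}(b) the triple is special, and $r$ is the largest rank in the support of $T$. By the same lemma and (D2), $T$ agrees on $U$ with $\ell\circ R$ for some $\ell$. The difference is $\chi$-invariant and supported on matrices of rank $<r$, so it is zero by Lemma \ref{lem:rank}(b) again.
\end{proof}

\section{Proof of the main results}\label{sec:Pf}

For $2p>N$ we put
\[
I(p,N,\chi)=\begin{cases}
\nu^{(r-p)/2}\otimes\Theta_{r,N}(\nu^{p-N/2})&\text{if $(p,N,\chi)$ is special},\\
\chi\otimes\Theta_{N-p,N}(\chi^{-1})&\text{if it is not special and $p\le N$},\\
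0&\text{otherwise}.
\end{cases}
\]

\begin{proposition}\label{prop:key}
If $2p>N$ then $\Theta_{p,N}(\chi)\cong I(p,N,\chi)$.
\end{proposition}

\begin{proof}
Denote the two sides by $\Theta$ and $I$. The case $p>N$ is Proposition \ref{prop:R}. So let $l=N-p\ge0$ and $c=p-1-N/2=(p-l)/2-1$. Special triples satisfy $|e(\chi)|\le c$. Proposition \ref{prop:Z}, applied to $(l,N,\chi^{-1})$, gives
\begin{equation}\label{=I}
\chi\otimes\Theta_{l,N}(\chi^{-1})\cong
\begin{cases}\chi[p]\times1[l]&\text{if }e(\chi)>-c-2,\\ 1[l]\times\chi[p]&\text{if }e(\chi)<c+2.\end{cases}
\end{equation}
The same proposition gives $\Theta\cong\chi[p]\times1[l]$ if $e(\chi)>c$, and $\Theta\cong1[l]\times\chi[p]$ if $e(\chi)<-c$. Since $c>-1$, this settles these two cases.

It remains to treat $|e(\chi)|\le c$. Then $N\ge p\ge2$, and we use induction on $N$. There is a surjection $R:\Theta\to I$. In the special case it is given by Proposition \ref{prop:R}. Otherwise $I\cong\chi[p]\times1[l]$ by (\ref{=I}), this is irreducible by Lemma \ref{lem:irr}, and we use Lemma \ref{lem:lead}. Note that $\Theta$ has finite length by Proposition \ref{prop:Z}.

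We first show that $\ker R$ is finite dimensional. The triple $(p-1,N-2,\chi)$ satisfies $2(p-1)>N-2$ and has the same $c$. It is special iff $(p,N,\chi)$ is, with $r-1$ in place of $r$. Put $I'=I(p-1,N-2,\chi)$. We claim that $\Phi(I)\sim I'$. In the special case $1\le r\le N-1$, and the claim follows from Propositions \ref{prop:R} and \ref{prop:der}(3). In the non-special case with $l\ge1$ it follows from (\ref{=I}) and Proposition \ref{prop:der}(3). In the non-special case with $l=0$ both sides vanish.

By induction and Lemma \ref{lem:derTheta} we now have maps
\[
I'\cong\Theta_{p-1,N-2}(\chi)\xrightarrow{\ E\ }\Phi(\Theta)\xrightarrow{\ \Phi(R)\ }\Phi(I).
\]
The composition has dense image and is equivariant up to a twist. Its source and target have the same finite length, so it is a topological isomorphism. Therefore the image of $E$ is a closed complement to $\ker\Phi(R)$. As this image is dense, $\ker\Phi(R)=0$. By Proposition \ref{prop:der}, $\ker R$ is finite dimensional.

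Finally, by Proposition \ref{prop:Z}, $\Theta$ is a subquotient of a principal series formed from the characters
\[
\chi\nu^{(p+1)/2-i}\quad(1\le i\le p),\qquad\nu^{(l+1)/2-j}\quad(1\le j\le l).
\]
Since $|e(\chi)|\le c$, their exponents lie in an interval of length $p-1$. If $l\ge1$, Lemma \ref{lem:fin}(a) gives $\ker R=0$. If $l=0$, then $\Theta$ has at most one finite dimensional composition factor, by Lemma \ref{lem:fin}(b). In this case $I$ is either $\chi[N]$ or
\[
(\chi\nu^{(N-r)/2})[r]\times(\chi\nu^{-r/2})[N-r],
\]
which has the quotient $\chi[N]$. So that factor already occurs in $I$, and again $\ker R=0$.
\end{proof}

\begin{proof}[Proof of Propositions \ref{rule1}--\ref{rule3}]
Orient the edges at $v$ away from $v$. Then $\Omega_\alpha=\omega_{p,N}\otimes\Omega'$, where $\Omega'$ corresponds to the other edges. The group $G_p$ acts trivially on $\Omega'$, and $G'=\prod_{w\ne v}G_{\alpha_w}$ acts on $\omega_{p,N}$ through a block diagonal homomorphism to $G_N$. Thus
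\[
D(\alpha,\lambda)=\Hom_{G'}\bigl(\Theta_{p,N}(\lambda_v)\otimes\Omega'\otimes\lambda|_{G'},\C\bigr).
\]
Substitute Proposition \ref{prop:key}. If the result is not zero, absorb the twist into the $\lambda_w$ and apply the same identity to $(\alpha',\lambda')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quiver}]
We have $D(0,\lambda)=\C$. If $\alpha\ne0$ then
\[
0<2q(\alpha)=\sum_v\alpha_v(2\alpha_v-N_v),
\]
where $N_v$ is the number $N$ at the vertex $v$. So $2\alpha_v>N_v$ for some $v$, and one of Propositions \ref{rule1}--\ref{rule3} applies. Either $D(\alpha,\lambda)=0$, or $\alpha_v$ is replaced by a smaller number and the other entries are unchanged. The new vector is again of finite type, and we conclude by induction on $\sum\alpha_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Gr}]
We have $\alpha_i-1-n/2<0$. Apply Proposition \ref{prop:Z} with $b=0$ if $\mu_i$ is on the first block, and with $a=0$ if it is on the second. In both cases (\ref{=cut}) holds because $e(\chi_i)\ge e(\chi_i')$, and we get $\pi_i\cong\mu_i'\otimes\Theta_{\alpha_i,n}(\lambda_i)$. Since $\Omega_\alpha=\bigotimes_i\omega_{\alpha_i,n}$, the theorem follows from the definition of $\Theta$.
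\end{proof}

\begin{remark}
Let $n=2p$ and $n_1=n_2=n_3=p$. If no special triple occurs when we reduce at the center and then at the three outer vertices, we arrive at $\alpha=(p;0,0,0)$ with the character $\prod\chi_i\chi_i'$ at the center. A trilinear form then exists iff this character is trivial. For $p=1$ no special triple can occur in these four steps.
\end{remark}

For Theorem \ref{thm:main} we need the existence part of the explicit Howe correspondence of type II. It is due to M\'inguez \cite{Mi} for non-archimedean $F$. For archimedean $F$ it is due to M{\oe}glin \cite{Mo} and Adams--Barbasch \cite{AB}; see \cite{BS} for the passage to smooth representations.

\begin{proposition}\label{prop:Howe}
Let $p\le N$ and let $\sigma$ be an irreducible representation of $G_p$. Let $\sigma'$ be the irreducible representation of $G_N$ whose Langlands parameter is the sum of the parameters of $\sigma$ and $1[N-p]$. Then there is a nonzero map $\omega_{p,N}\otimes\sigma\to\sigma'$ that is $G_p$-invariant and $G_N$-equivariant.
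\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The Langlands constituent does not depend on the order of the factors. So let $\pi_i$ be the Langlands constituent of $\chi_{i1}[n_{i1}]\times\cdots\times\chi_{is_i}[n_{is_i}]$ with $n_{i1}\ge n_{i2}\ge\cdots$. Define $\alpha$ by (\ref{=star}), write $\alpha_{i0}=n$, and put
\[
\lambda_0=\prod_i\chi_{i1},\qquad\lambda_{ij}=\chi_{i,j+1}/\chi_{ij}.
\]
Let $\sigma_{ij}$ be the Langlands constituent of the product of the factors of $\pi_i$ after the $j$-th. It is a representation of $G_{\alpha_{ij}}$, we have $\sigma_{i0}=\pi_i$, and $\sigma_{i,s_i-1}$ is the character $\chi_{is_i}$. Proposition \ref{prop:Howe} gives maps
\[
\omega_{\alpha_{ij},\alpha_{i,j-1}}\otimes\chi_{ij}^{-1}\sigma_{ij}\to\chi_{ij}^{-1}\sigma_{i,j-1},\qquad1\le j<s_i,
\]
whose images are dense by irreducibility. Compose them along each leg, from its end to the center, twisting by $\lambda_{ij}$ at the vertex $(i,j)$. The tensor product over the legs is a map
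\[
\Omega_\alpha\otimes\lambda\to\pi_1\otimes\cdots\otimes\pi_k
\]
with dense image. It is equivariant for the central group $G_n$ and invariant under the groups on the legs. Hence $\Hom_{G_n}(\pi_1\otimes\cdots\otimes\pi_k,\C)$ embeds in $D(\alpha,\lambda)$. Now apply Lemma \ref{lem:star} and Theorem \ref{thm:quiver}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
If (i) holds, a Borel subgroup $B$ has finitely many orbits on $G_n/P_1\times G_n/P_2$. The contragredient of $\sigma$ is a Langlands constituent on $G_n/B$, so Theorem \ref{thm:main} gives (ii). If (i) fails, then by \cite{VK} the holomorphic sections of some line bundle on $G_n/P_1\times G_n/P_2$ are not multiplicity free. By the Borel--Weil theorem they form a tensor product of two irreducible finite dimensional representations. These are Langlands constituents on $G_n/P_1$ and $G_n/P_2$, so (ii) fails.
\end{proof}

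\end{document}
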